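\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\EE}{\mathbb{E}_{\nu}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\WR}{\mathsf{W2R}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\HR}{\mathsf{HR}}
\newcommand{\Dens}{\mathsf{Dens}}
\newcommand{\MR}[1]{\mathsf{MR}^{\nu}_0(#1,\mathsf{Borel},T)}

\begin{document}

\title[Algorithmic randomness, strong merging, and polarization]{Algorithmic randomness and the strong merging and polarization of computable probability measures}
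\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the sequences along which the Blackwell-Dubins Theorem holds for computable probability measures. Two computable measures for which a sequence is Martin-L\"of random always come to agree about its next bit. We show that agreement about its whole future is guaranteed exactly when the sequence is density random, and that a single computable rival detects every failure. For the uniform measure, the disagreement can keep returning arbitrarily close to its maximum exactly when the sequence computes the halting problem. We then drop absolute continuity. Classically, the total variational distance between two forecasters almost surely tends to $0$ or to $1$. We show that this law holds for all computable rivals exactly at the points satisfying an effective form of Hunt's lemma. This randomness notion is strictly stronger than density randomness, is satisfied by a $\Delta^0_2$ sequence, and does not follow from Schnorr randomness relative to the halting problem. We also identify the random sequences along which Solomonoff's prior merges strongly, and the random biases of a coin at which computable priors wash out.
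\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The Blackwell-Dubins Theorem \cite{BD} says that if one prior is absolutely continuous with respect to another, then shared evidence almost surely brings their forecasts together, uniformly over all events concerning the infinite future. It does not say on which data this happens. Huttegger, Walsh, and Zaffora Blando \cite{HWZ} set up a framework for asking this question about computable priors. They treated finite horizons, that is, the weak merging of Kalai and Lehrer \cite{KL}, and obtained characterizations of Martin-L\"of randomness and Schnorr randomness. They reserved the infinite horizon, or \emph{strong merging}, for a companion article, which we have not seen.

This article solves the problem at the infinite horizon, for the distance used by Blackwell and Dubins. Martin-L\"of randomness turns out not to be enough. Our two main results are Theorem~\ref{thm:consensus}, which identifies the sequences that guarantee consensus, and Theorem~\ref{thm:dichotomy}, which identifies the sequences that guarantee either consensus or polarization when nothing is assumed about how the priors are related. We state all the results in this section and prove them in the later ones.

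Throughout, $\nu$ is a computable probability measure on Cantor space $2^{\mathbb{N}}$ with \emph{full support}, meaning that $\nu(\sigma):=\nu([\sigma])$ is positive for every binary string $\sigma$. Atoms are allowed. A \emph{rival} is any computable probability measure $\mu$ with full support. We write $\lambda$ for the uniform measure, $\omega\res n$ for the first $n$ bits of $\omega$, and $\nu(A\mid\sigma)$ for $\nu(A\mid[\sigma])$. The classes of Martin-L\"of random, computably random, Schnorr random, and weakly 2-random sequences for $\nu$ are written $\MLR^{\nu}$, $\CR^{\nu}$, $\SR^{\nu}$, and $\WR^{\nu}$; the last consists of the sequences lying in no $\nu$-null $\Pi^0_2$ class. See \cite{DH} for background.

\begin{defn}
The \emph{disagreement} between $\nu$ and $\mu$ after observing $\sigma$ is the total variational distance
\[
T_{\mu}(\sigma)=\sup\{|\nu(A\mid\sigma)-\mu(A\mid\sigma)| : A \text{ Borel}\}.
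\]
The two measures \emph{merge strongly} along $\omega$ if $T_{\mu}(\omega\res n)\to 0$, and they \emph{polarize} along $\omega$ if $T_{\mu}(\omega\res n)\to 1$.
\end{defn}

Classically, $\nu$-almost every $\omega$ has one of these two properties: the measures merge if $\lim_n\mu(\omega\res n)/\nu(\omega\res n)>0$, and they polarize otherwise. This is the consensus-or-polarization law of Nielsen and Stewart \cite{NS}. When $\nu\ll\mu$ the second alternative has probability zero, and one recovers the Blackwell-Dubins Theorem.

At the one-step horizon, the basic pointwise result is Vovk's theorem \cite{Vovk}: a sequence in $\MLR^{\nu}$ is in $\MLR^{\mu}$ if and only if the squared Hellinger distances between the two one-step forecasts are summable along it. At the infinite horizon, Martin-L\"of randomness gives the following.

\begin{restatable}{thm}{thmlocal}\label{thm:local}
Let $\omega\in\MLR^{\nu}$ and let $\mu$ be a rival. If $\omega\in\MLR^{\mu}$, then $\liminf_n T_{\mu}(\omega\res n)=0$. If $\omega\notin\MLR^{\mu}$, then $\limsup_n T_{\mu}(\omega\res n)=1$.
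\end{restatable}

The main theorems say exactly when this lower limit and this upper limit are limits. The first uses a notion from the study of the Lebesgue density theorem \cite{BHMN,DM,MNZ}.

\begin{defn}
The sequence $\omega$ is a \emph{density-one point}, written $\omega\in\Dens^{\nu}$, if $\nu(P\mid\omega\res n)\to1$ for every $\Pi^0_1$ class $P$ containing $\omega$. The class of \emph{density random} sequences is $\DR^{\nu}=\MLR^{\nu}\cap\Dens^{\nu}$.
\end{defn}

\begin{restatable}{thm}{thmconsensus}\label{thm:consensus}
There is a rival $\mu^*$, with $\nu(A)^2\le 4\mu^*(A)$ for all Borel $A$, such that the following are equivalent for every $\omega$:
\begin{enumerate}[leftmargin=*]
\item $\omega\in\DR^{\nu}$.
\item $\omega\in\MLR^{\nu}$, and $\nu$ merges strongly along $\omega$ with every rival $\mu$ such that $\omega\in\MLR^{\mu}$.
\item $\nu$ and $\mu^*$ merge strongly along $\omega$.
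\end{enumerate}
\end{restatable}

Thus the density random sequences form the Blackwell-Dubins convergence set of one fixed pair of computable priors. How badly consensus can fail depends on the computational power of the data.

\begin{restatable}{thm}{thmcomplete}\label{thm:complete}
Let $\nu=\lambda$ and $\omega\in\MLR^{\lambda}$. Then $\omega$ computes the halting problem $\emptyset'$ if and only if there is a rival $\mu$ with $\MLR^{\mu}=\MLR^{\lambda}$ and $\limsup_n T_{\mu}(\omega\res n)=1$.
\end{restatable}

For instance, along Chaitin's $\Omega$, two computable agents who count the same sequences as random can swing forever between nearly total agreement and nearly total disagreement. This bears on Zaffora Blando's result \cite{ZB} that agreement about randomness yields merging almost surely. The merging need not occur on the sequences which the agents agree are random.

In the notation of \cite{HWZ}, $\MR{\preceq}$ is the class of sequences along which $\nu$ merges strongly with every rival $\mu$ such that $\nu\preceq\mu$. Besides absolute continuity, that article considers six relations $\preceq$:
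\begin{itemize}[leftmargin=*]
\item $\nu\ll_{\MLR}\mu$ if $\MLR^{\nu}\subseteq\MLR^{\mu}$;
\item $\nu\ll_{comp}\mu$ if from a rational $\epsilon>0$ one can compute a rational $\delta>0$ such that $\mu(A)<\delta$ implies $\nu(A)<\epsilon$;
\item $\nu\ll_{kl}\mu$ if $\sup_n\EE\ln\frac{\nu(\cdot\res n)}{\mu(\cdot\res n)}$ is finite, and $\nu\ll_{klc}\mu$ if it is also computable;
\item $\nu\ll_{bd}\mu$ if $\EE\sup_n\frac{\nu(\cdot\res n)}{\mu(\cdot\res n)}$ is finite, and $\nu\ll_{bdc}\mu$ if it is also computable.
\end{itemize}
It is shown there that $\ll_{bd}$ implies $\ll_{kl}$, that each of $\ll_{kl}$ and $\ll_{comp}$ implies $\ll_{\MLR}$, and that $\ll_{\MLR}$ implies $\ll$. We determine all seven strong merging classes.

\begin{restatable}{thm}{thmtable}\label{thm:table}
One has:
\begin{enumerate}[leftmargin=*]
\item $\MR{\ll}=\WR^{\nu}$.
\item $\MR{\preceq}=\DR^{\nu}$ when $\preceq$ is any of $\ll_{\MLR}$, $\ll_{comp}$, $\ll_{kl}$, $\ll_{bd}$.
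\item $\MR{\ll_{bdc}}=\CR^{\nu}\cap\Dens^{\nu}$.
\item $\MR{\ll_{klc}}=\SR^{\nu}$.
\end{enumerate}
\end{restatable}

The Hellinger distance $H$ gives the same classes, since $T\le H\le\sqrt{2T}$. Asking for summability instead of convergence gives the empty class (Remark~\ref{rmk:summable}). Since $\SR^{\lambda}\not\subseteq\CR^{\lambda}$, the last two items also show that $\ll_{bdc}$ does not imply $\ll_{klc}$, which was left open in \cite{HWZ}.

We turn now to arbitrary rivals. Hunt's lemma \cite{Hunt}, which is also Theorem~2 of \cite{BD}, says that if a dominated sequence $f_n$ converges almost surely to $f$, then the conditional expectation of $f_n$ given the first $n$ bits converges almost surely to $f$. We need the following effective instance.

\begin{defn}
A \emph{presentation} is a decreasing sequence $U_0\supseteq U_1\supseteq\cdots$ of uniformly c.e.\ open sets. The sequence $\omega$ is \emph{Hunt random}, written $\omega\in\HR^{\nu}$, if $\nu(U_n\mid\omega\res n)\to1$ for every presentation with $\omega\in\bigcap_nU_n$.
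\end{defn}

\begin{restatable}{thm}{thmdichotomy}\label{thm:dichotomy}
The following are equivalent for every $\omega$:
\begin{enumerate}[leftmargin=*]
\item $\omega\in\HR^{\nu}$.
\item $\lim_nT_{\mu}(\omega\res n)$ exists for every rival $\mu$.
\item $\omega\in\MLR^{\nu}$, and $\nu$ polarizes along $\omega$ with every rival $\mu$ such that $\omega\notin\MLR^{\mu}$.
\end{enumerate}
When they hold, the limit in (2) is $0$ if $\omega\in\MLR^{\mu}$ and is $1$ otherwise.
\end{restatable}

Condition (2) mentions no tests and no relation between the priors. Although it concerns only computable measures, it cuts across the usual hierarchy of randomness notions.

\begin{restatable}{thm}{thmlocation}\label{thm:location}
Let $\nu=\lambda$.
\begin{enumerate}[leftmargin=*]
\item Every sequence which is computably random relative to $\emptyset'$ is Hunt random.
\item Some $\Delta^0_2$ sequence is Hunt random.
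\item There are a sequence $\omega$, Schnorr random relative to $\emptyset'$, and a rival $\mu$ with $\liminf_nT_{\mu}(\omega\res n)=0$ and $\limsup_nT_{\mu}(\omega\res n)=1$.
\end{enumerate}
Hence $\HR^{\lambda}$ lies strictly between computable randomness relative to $\emptyset'$ and $\DR^{\lambda}$, and it is incomparable with $\WR^{\lambda}$.
\end{restatable}

These results have consequences for universal prediction. Hutter and Muchnik \cite{HM}, and later Milovanov \cite{Mil}, constructed forecasters whose one-step predictions converge to those of every computable measure along all of its Martin-L\"of random sequences. At the infinite horizon no forecaster, effective or not, can do this.

\begin{restatable}{thm}{thmoptimal}\label{thm:optimal}
There is a probability measure $\xi$, not depending on $\nu$, which merges strongly with $\nu$ along every $\omega\in\DR^{\nu}$. If $\omega\in\MLR^{\nu}\setminus\DR^{\nu}$, then there is no sequence $F_n$ of probability measures whose total variational distance from $\mu(\cdot\mid\omega\res n)$ tends to $0$ for every rival $\mu$ with $\omega\in\MLR^{\mu}$.
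\end{restatable}

Solomonoff's prior \cite{Sol} falls well short of this optimum. By a \emph{Solomonoff prior} we mean a mixture $M=\sum_iw_i\mu_i$ of an effective list of all c.e.\ semimeasures, with positive uniformly left-c.e.\ weights of sum at most $1$. On non-empty strings these are exactly the output distributions of universal monotone machines \cite{WSH}. We put
\[
T_M(\sigma)=\sup_k\ \max_{A\subseteq\{0,1\}^k}\ \Big|\sum_{\tau\in A}\Big(\frac{\nu(\sigma\tau)}{\nu(\sigma)}-\frac{M(\sigma\tau)}{M(\sigma)}\Big)\Big|.
\]
For a rival $\mu$, let $S_{\mu}=\{y:\inf_n\mu(y\res n)/\nu(y\res n)=0\}$. This is the event that $\mu$ is refuted, and $\mu$ gives it probability $0$.

\begin{restatable}{thm}{thmsolomonoff}\label{thm:solomonoff}
Let $M$ be any Solomonoff prior. The following are equivalent for $\omega\in\MLR^{\nu}$:
\begin{enumerate}[leftmargin=*]
\item $T_M(\omega\res n)\to0$.
\item $\nu(G\mid\omega\res n)\to1$ for every $\Pi^0_2$ class $G$ containing $\omega$.
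\item $\nu(S_{\mu}\mid\omega\res n)\to1$ for every rival $\mu$ such that $\omega\notin\MLR^{\mu}$.
\end{enumerate}
For $\nu=\lambda$, these conditions fail for some sequence which is Martin-L\"of random relative to $\emptyset'$.
\end{restatable}

The rivals in our proofs are built for the purpose, but density randomness also governs the most familiar statistical model. Let $B_p$ be the Bernoulli measure with bias $p$. A \emph{regular prior} is a density $g$ on $[0,1]$, bounded away from $0$ and $\infty$, such that the measure $g(q)\,dq$ is computable. Put $\mu_g=\int B_q\,g(q)\,dq$, and identify reals with their binary expansions.

\begin{restatable}{thm}{thmcoin}\label{thm:coin}
Let $\nu=\int_0^1B_q\,dq$ be Laplace's measure, and let $p\in\MLR^{\lambda}$. If $p\in\DR^{\lambda}$, then $T_{\mu_g}(\omega\res n)\to0$ in $B_p$-probability for every regular prior $g$. If $p\notin\DR^{\lambda}$, then there is a regular prior $g$, with $\frac12\le g\le\frac32$, for which this fails and for which $B_p$-almost surely $T_{\mu_g}(\omega\res n)\not\to0$.
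\end{restatable}

We work only with the bitwise filtration on Cantor space. We do not treat the Kullback-Leibler divergence as a merging distance, or the one-step convergence of Solomonoff's prior studied in \cite{HM,LH}.

The remaining sections proceed as follows. In \S\ref{sec:density} we bound the disagreement by conditional probabilities of effective sets, and prove Theorem~\ref{thm:local}. In \S\ref{sec:lottery} we give a construction of rivals which reverses these bounds. We apply it to consensus in \S\ref{sec:consensus} and to polarization in \S\ref{sec:polar}. In \S\ref{sec:location} we locate Hunt randomness, in \S\ref{sec:universal} we treat universal priors, and in \S\ref{sec:coin} we treat coin tossing.

\section{Likelihood ratios, densities, and proof of Theorem~\ref{thm:local}}\label{sec:density}

A \emph{supermartingale} is a function $d:2^{<\mathbb{N}}\to[0,\infty)$ with
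\[
d(\sigma)\ge d(\sigma0)\nu(\sigma0\mid\sigma)+d(\sigma1)\nu(\sigma1\mid\sigma).
\]
It is a \emph{martingale} if equality always holds, and it is \emph{c.e.} if its values are uniformly left-c.e. We write $d_k(y)=d(y\res k)$. Ville's inequality says that, conditional on $\sigma$, the probability that $d_k\ge b$ for some $k\ge|\sigma|$ is at most $d(\sigma)/b$. For a c.e.\ open set $W$, we write $W[s]$ for the clopen set enumerated into it by stage $s$.

Fix a Solomonoff prior $M$. It dominates each c.e.\ semimeasure up to a constant factor. By the Levin-Schnorr theorem, $\omega\in\MLR^{\mu}$ if and only if $M(\omega\res n)/\mu(\omega\res n)$ is bounded. In particular, c.e.\ supermartingales are bounded along members of $\MLR^{\nu}$.

For a rival $\mu$, the likelihood ratio $d=\mu/\nu$ is a computable martingale, and so it converges to a finite limit along every member of $\CR^{\nu}$ (see \cite[\S6]{HWZ}). Since $M/\nu$ is bounded away from $0$ and $\infty$ along members of $\MLR^{\nu}$, one has:
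\begin{equation}\label{eqn:survive}
\text{for }\omega\in\MLR^{\nu},\qquad\omega\in\MLR^{\mu}\iff\lim_nd(\omega\res n)>0.
\end{equation}
The total variational distance on events determined by the first $k$ bits increases with $k$ to the distance on all Borel events. Hence
\begin{equation}\label{eqn:tv}
T_{\mu}(\sigma)=\lim_k\big(1-\EE[\min(1,d_k/d(\sigma))\mid\sigma]\big),
\end{equation}
where the terms are non-decreasing for $k\ge|\sigma|$. In particular, $T_{\mu}(\sigma)$ is uniformly left-c.e.

\begin{prop}\label{prop:bounds}
Let $\mu$ be a rival, let $d=\mu/\nu$, and let $\epsilon\in(0,1)$ be rational.
\begin{enumerate}[leftmargin=*]
\item If $d(\omega\res n)$ has a finite positive limit, then there is a $\Pi^0_1$ class $P$ containing $\omega$ such that $T_{\mu}(\omega\res n)\le1-(1-\epsilon)\nu(P\mid\omega\res n)$ for all large $n$.
\item If $\inf_nd(\omega\res n)=0$, then there is a presentation with $\omega\in\bigcap_nU_n$ such that $T_{\mu}(\omega\res n)\ge\nu(U_n\mid\omega\res n)-\epsilon$ for all $n$.
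\end{enumerate}
\end{prop}
\begin{proof}
For (1), choose rationals $0<a<b$ with $a/b\ge1-\epsilon$, and choose $N$ with $a\le d(\omega\res n)\le b$ for all $n\ge N$. Let $P=\{y:\forall m\ge N\ d(y\res m)\ge a\}$. For $k\ge n\ge N$ one has $d_k/d(\omega\res n)\ge1-\epsilon$ on $P$. Now apply (\ref{eqn:tv}).

For (2), let
\[
U_n=\{y:\exists m\ \ d(y\res m)<\epsilon\min_{k\le n}d(y\res k)\}.
\]
This is a presentation, and each $U_n$ contains $\omega$. A witness $m$ must exceed $n$. So if $|\sigma|=n$, then $U_n\cap[\sigma]$ is a disjoint union of cylinders $[\tau]$ with $d(\tau)<\epsilon d(\sigma)$. Hence $\mu(U_n\mid\sigma)\le\epsilon$.
\end{proof}

The next proposition uses an iteration argument going back to Ku\v{c}era \cite{Kuc}. For the uniform measure, part (2) is from \cite{BGKNT}; see also \cite[\S2]{MNZ}.

\begin{prop}\label{prop:upper}\;
\begin{enumerate}[leftmargin=*]
\item If $\omega\in\MLR^{\nu}$ lies in every term of a presentation, then $\limsup_n\nu(U_n\mid\omega\res n)=1$.
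\item If $\omega\in\MLR^{\nu}$ lies in a $\Pi^0_1$ class $P$, then $\limsup_n\nu(P\mid\omega\res n)=1$.
\item If $\omega\notin\MLR^{\nu}$, then there is a presentation with $\omega\in\bigcap_nU_n$ and $\nu(U_{|\sigma|}\mid\sigma)\le\frac14$ for all $\sigma$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that the conditional probabilities in (1) or (2) are below a rational $q<1$ for all $n\ge N$. We define uniformly c.e.\ open sets $V_{\sigma}\subseteq[\sigma]$. In case (1), $V_{\sigma}$ is the union of those sets $U_{|\sigma|}[s]\cap[\sigma]$ which have measure below $q\nu(\sigma)$. In case (2), search for a clopen approximation $C\supseteq P$ with $\nu(C\mid\sigma)<q$; let $V_{\sigma}=C\cap[\sigma]$ for the first one found, and let $V_{\sigma}$ be empty if there is none. In both cases $\nu(V_{\sigma})\le q\nu(\sigma)$, and $\omega\in V_{\omega\res n}$ for all $n\ge N$.

Let $O_0=2^{\mathbb{N}}$. Given $O_k$, effectively write it as a disjoint union of cylinders $[\sigma]$ with $|\sigma|\ge N$, and let $O_{k+1}$ be the union of the corresponding $V_{\sigma}$. Then $\nu(O_k)\le q^k$ and $\omega\in\bigcap_kO_k$, which contradicts $\omega\in\MLR^{\nu}$.

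For (3), take a decreasing Martin-L\"of test covering $\omega$, and pass to a computable subsequence whose $n$-th term has measure at most $\frac14\min_{|\sigma|=n}\nu(\sigma)$.
\end{proof}

\thmlocal*
\begin{proof}
By (\ref{eqn:survive}), the first case falls under Proposition~\ref{prop:bounds}(1) and the second under Proposition~\ref{prop:bounds}(2). Apply Proposition~\ref{prop:upper}(2) and (1) respectively, and let $\epsilon\to0$.
\end{proof}

For the uniform measure, Andrews, Cai, Diamondstone, Lempp, and Miller showed that density randomness is equivalent to the convergence of all c.e.\ martingales \cite[\S3]{MNZ}. Hunt randomness is the counterpart for supermartingales.

\begin{prop}\label{prop:super}
One has $\omega\in\HR^{\nu}$ if and only if every c.e.\ supermartingale converges to a finite limit along $\omega$. Moreover, $\HR^{\nu}\subseteq\DR^{\nu}$.
\end{prop}
\begin{proof}
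Let $\omega\in\HR^{\nu}$. Then $\omega\in\MLR^{\nu}$ by Proposition~\ref{prop:upper}(3). Let $d$ be a c.e.\ supermartingale, which is then bounded along $\omega$. For rational $b$ with $0<b<\limsup_nd(\omega\res n)$, the sets $U_n=\{y:\exists m\ge n\ d(y\res m)>b\}$ form a presentation and contain $\omega$. By Ville's inequality, $d(\omega\res n)\ge b\,\nu(U_n\mid\omega\res n)\to b$. Hence $d$ converges along $\omega$.

Conversely, suppose that all c.e.\ supermartingales converge along $\omega$. Applying this to $M/\nu$ gives $\omega\in\MLR^{\nu}$. For any presentation, $u(\sigma)=\nu(U_{|\sigma|}\mid\sigma)$ is a c.e.\ supermartingale. If $\omega\in\bigcap_nU_n$, its limit along $\omega$ is $1$ by Proposition~\ref{prop:upper}(1). Likewise, if $P$ is a $\Pi^0_1$ class containing $\omega$, then the c.e.\ martingale $1-\nu(P\mid\sigma)$ converges along $\omega$, and its limit is $0$ by Proposition~\ref{prop:upper}(2).
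\end{proof}

\section{Lotteries}\label{sec:lottery}

Our rivals agree with $\nu$ except that they sometimes stake part of their probability on an outcome which $\nu$ regards as very unlikely. A stake placed deep in the tree does not alter the probabilities of shorter strings. So a computable rival can respond to a c.e.\ event however late it is enumerated, and its total variational distance from $\nu$ registers the response from the start. Hiding c.e.\ information at ever finer scales is a familiar device; compare \cite{HRW}.

Let $n_j=j(j+2)$ and $\epsilon_j=4^{-j-1}$. A \emph{node of level $j$} is a string of length $n_j$. Fix a bit $\iota$, which is $0$ unless we say otherwise. A node $\sigma$ of level $j$ has $4^{j+1}$ extensions of level $j+1$ which begin with $\sigma\iota$. Hence we can compute one of them, $\tau_{\sigma}$, with $\nu(\tau_{\sigma}\mid\sigma)<\epsilon_j$. We call it the \emph{ticket} of $\sigma$. Let $R_j$ be the union of the $[\tau_{\sigma}]$ over all nodes $\sigma$ of level at least $j$. Then
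\begin{equation}\label{eqn:tickets}
\nu(R_j\mid\sigma)\le\sum_{i\ge j}\epsilon_i\le4^{-j}\qquad\text{whenever }|\sigma|\le n_j.
\end{equation}

\begin{defn}
A \emph{stake function} is a computable function $\theta$ from nodes to rationals in $[0,1)$. It defines a rival $\mu_{\theta}$ as follows: if $\sigma$ is a node of level $j$ and $\rho$ is an extension of level $j+1$, then
\begin{equation}\label{eqn:lottery}
\mu_{\theta}(\rho\mid\sigma)=(1-\theta(\sigma))\,\nu(\rho\mid\sigma)+\theta(\sigma)\,\mathbf{1}[\rho=\tau_{\sigma}].
\end{equation}
We put $\Pi_j(y)=\prod_{i\ge j}(1-\theta(y\res n_i))$.
\end{defn}

\begin{prop}\label{prop:lottery}
Let $\mu=\mu_{\theta}$, and let $n_j\le|\sigma|<n_{j+1}$.
\begin{enumerate}[leftmargin=*]
\item $\mu(y\res n)\ge\Pi_0(y)\nu(y\res n)$ for all $y$ and $n$. Hence $\mu(A)\ge\int_A\Pi_0\,d\nu$ for all Borel $A$.
\item If $|\sigma|=n_j$, then $T_{\mu}(\sigma)\ge\theta(\sigma)-\epsilon_j$.
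\item $T_{\mu}(\sigma)\ge1-\EE[\Pi_{j+1}\mid\sigma]-\nu(R_j\mid\sigma)$. If $\theta(\sigma\res n_j)=0$, then $\nu(R_j\mid\sigma)$ can be replaced by $\epsilon_j$.
\item If $|\sigma|=n_j$, or if $\sigma$ is not a prefix of the ticket of $\sigma\res n_j$, then $T_{\mu}(\sigma)\le1-\EE[\Pi_j\mid\sigma]$.
\item If $\omega\in\MLR^{\nu}$, then for all large $i$ one has $\sup_n\nu(R_i\mid\omega\res n)\le2^{-i}$, and in particular $\omega\notin R_i$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $d=\mu/\nu$. If $\rho$ is a node of level $i$ and $\rho'$ is a proper extension of length at most $n_{i+1}$, then
\begin{equation}\label{eqn:step}
d(\rho')\ge(1-\theta(\rho))\,d(\rho),
\end{equation}
with equality if $\theta(\rho)=0$ or if $\rho'$ is not a prefix of $\tau_{\rho}$. Iterating gives the first claim of (1). The second claim follows for cylinders, and hence for all Borel sets. For (2), consider the event $[\tau_{\sigma}]$.

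For (3), let $y\in[\sigma]\setminus R_j$ and $k>j$. By (\ref{eqn:step}), $d(y\res n_{j+1})\le d(\sigma)$, and so
\[
d(y\res n_k)/d(\sigma)\le\prod_{j<i<k}(1-\theta(y\res n_i)).
\]
Now apply (\ref{eqn:tv}) and bounded convergence. If $\theta(\sigma\res n_j)=0$, then the displayed inequality holds for all $y\in[\sigma]\setminus R_{j+1}$, and $\nu(R_{j+1}\mid\sigma)\le\epsilon_j$ by (\ref{eqn:tickets}).

In (4), the hypothesis gives $d(\sigma)\le d(\sigma\res n_j)$. So $d(y\res n_k)/d(\sigma)\ge\Pi_j(y)$ for all $y\in[\sigma]$ and $k>j$, and (\ref{eqn:tv}) applies again.

For (5), the sets $\{y:\exists n\ \nu(R_i\mid y\res n)>2^{-i}\}$ are uniformly c.e.\ open. By Ville's inequality and (\ref{eqn:tickets}), the $i$-th has measure at most $2^{-i}$. So $\omega$ lies in only finitely many of them. As $R_i$ is open, $\omega\in R_i$ would give $\nu(R_i\mid\omega\res n)=1$ for large $n$.
\end{proof}

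Say that a node $\sigma$ of level $j$ is \emph{seen in} a c.e.\ open set $W$ if $[\sigma]\subseteq W[j]$. This is decidable. If $y\in W$, then all sufficiently long nodes on $y$ are seen in $W$; if $y\notin W$, none is. We use the following two stake functions repeatedly.

\begin{ex}[One bet]\label{ex:one}
Let $P$ be a $\Pi^0_1$ class. On each sequence, stake $1-2^{-j-1}$ at the first node which is seen in the complement of $P$, where $j$ is the level of that node, and stake $0$ elsewhere. Call the resulting rival $\mu_P$.

Along every sequence, $\mu_P/\nu$ is eventually constant and positive, so $\MLR^{\mu_P}=\MLR^{\nu}$. Along $\omega\in P$ it is identically $1$. If $\omega\in P$ and $n_j\le n<n_{j+1}$, then $\Pi_{j+1}\le2^{-j}$ on $[\omega\res n]\setminus P$. So Proposition~\ref{prop:lottery}(3) gives
\begin{equation}\label{eqn:one}
T_{\mu_P}(\omega\res n)\ge1-\nu(P\mid\omega\res n)-2^{-j}-\epsilon_j.
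\end{equation}
\end{ex}

\begin{ex}[Repeated bets]\label{ex:repeat}
Let $(U_n)$ be a presentation, and let $s_0,s_1,\ldots$ be a computable sequence of rationals in $(0,1)$. Moving along a sequence, keep an index $m$, initially $0$. On reaching a node which is seen in $U_m$, say of level $j$, make a \emph{bet}: stake $s_k$, where $k$ is the number of earlier bets, and reset $m$ to $n_{j+1}$. Stake $0$ at all other nodes. One has:
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item There are infinitely many bets on $y$ if and only if $y\in\bigcap_nU_n$.
\item If $n<n_{j+1}$ and $y\notin U_n$, then there is at most one bet on $y$ at levels $\ge j$.
\end{enumerate}
For (b), note that the first such bet resets $m$ to a value above $n$, so that a second would require $y\in U_m\subseteq U_n$.
\end{ex}

\section{Consensus and proofs of Theorems~\ref{thm:consensus}, \ref{thm:complete}, and \ref{thm:table}}\label{sec:consensus}

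\thmconsensus*
\begin{proof}
Let $W_0,W_1,\ldots$ be an effective list of the c.e.\ open sets. Let $V_1\supseteq V_2\supseteq\cdots$ be a universal Martin-L\"of $\nu$-test with $\nu(V_k)\le4^{-k}$. On each sequence, attach the factor $1-2^{-e-2}$ to the first node of level at least $e$ which is seen in $W_e$. Attach the factor $\frac12$ to the first node of level at least $k$ which is seen in $V_k$. Each node receives a finite and computable list of factors. Let $1-\theta(\sigma)$ be their product, and let $\mu^*=\mu_{\theta}$.

The product of all the factors $1-2^{-e-2}$ is at least $\frac12$. So if $y$ lies in exactly $k$ of the sets $V_1,V_2,\ldots$, then $1/\Pi_0(y)\le2^{k+1}$. Hence $\EE[1/\Pi_0]\le\sum_{k\ge0}2^{k+1}4^{-k}=4$. By Proposition~\ref{prop:lottery}(1) we get $\nu\ll_{bd}\mu^*$, and by the Cauchy-Schwarz inequality
\[
\nu(A)^2\le\EE[1/\Pi_0]\int_A\Pi_0\,d\nu\le4\mu^*(A).
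\]
Thus $\nu\ll_{comp}\mu^*$ as well, and $\MLR^{\nu}\subseteq\MLR^{\mu^*}$. This shows that (2) implies (3). That (1) implies (2) follows from (\ref{eqn:survive}) and Proposition~\ref{prop:bounds}(1).

Suppose that (1) fails; we show that (3) fails. If $\omega\notin\MLR^{\nu}$, then infinitely many nodes on $\omega$ have stake at least $\frac12$, and $T_{\mu^*}\ge\frac14$ at each of them by Proposition~\ref{prop:lottery}(2). Otherwise $\omega\in\MLR^{\nu}$, and there is an $e$ with $\omega\notin W_e$ and $\nu(W_e\mid\omega\res n)\not\to0$. Let $n_j\le n<n_{j+1}$. No node on $\omega$ is seen in $W_e$. So every $y\in W_e\cap[\omega\res n]$ receives the factor $1-2^{-e-2}$ at a level above $j$. By Proposition~\ref{prop:lottery}(3) and (5), for large $n$,
\[
T_{\mu^*}(\omega\res n)\ge2^{-e-2}\,\nu(W_e\mid\omega\res n)-2^{-j},
\]
which does not tend to $0$.
\end{proof}

For the next proof we use a theorem of Bienvenu, H\"olzl, Miller, and Nies \cite{BHMN}, which builds on \cite{FN} and is stated for Cantor space in \cite{DM}. It says that $\omega\in\MLR^{\lambda}$ computes $\emptyset'$ if and only if some $\Pi^0_1$ class $P$ containing $\omega$ has $\liminf_n\lambda(P\mid\omega\res n)=0$.

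\thmcomplete*
\begin{proof}
If $\omega$ computes $\emptyset'$, take such a class $P$. The rival $\mu_P$ is as required, by (\ref{eqn:one}). If $\omega$ does not compute $\emptyset'$, then (\ref{eqn:survive}) and Proposition~\ref{prop:bounds}(1) give $\limsup_nT_{\mu}(\omega\res n)<1$ for every rival $\mu$ with $\omega\in\MLR^{\mu}$.
\end{proof}

We need two standard facts about Schnorr randomness. First, if $\omega\notin\SR^{\nu}$, then there is a computable sequence of clopen sets $C_k$, with $\nu(C_k)\le2^{-k}$, such that $\omega\in C_k$ for infinitely many $k$. To see this, write each component of a Schnorr test covering $\omega$ as a disjoint union of cylinders, and list all these cylinders in one sequence. The sum of their measures is computable, so a tail of the list can be cut effectively into finite groups of the required sizes. This argument relativizes. Second, if $f\ge0$ is lower semicomputable with finite computable $\nu$-integral, then $\EE[f\mid\omega\res n]\to f(\omega)<\infty$ for every $\omega\in\SR^{\nu}$ (see \cite{PRS,Rute}, and \cite{HWZrates} for general $\nu$).

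\thmtable*
\begin{proof}
(1) Let $\nu\ll\mu$ and let $\epsilon>0$ be rational. The class of $y$ with $T_{\mu}(y\res n)>\epsilon$ for infinitely many $n$ is $\Pi^0_2$, since $T_{\mu}$ is left-c.e. It is $\nu$-null by the Blackwell-Dubins Theorem, so it misses $\WR^{\nu}$.

Conversely, let $\omega$ lie in a null class $\bigcap_nU_n$, where $(U_n)$ is a presentation. Let $\mu$ be the rival of Example~\ref{ex:repeat} with all $s_k=\frac12$. Then $\Pi_0>0$ almost surely, so $\nu\ll\mu$ by Proposition~\ref{prop:lottery}(1). But $T_{\mu}\ge\frac14$ at each of the infinitely many bets on $\omega$.

(2) Each of the four relations implies $\ll_{\MLR}$, and each holds between $\nu$ and $\mu^*$. So this follows from Theorem~\ref{thm:consensus}.

(3) If $\nu\ll_{bdc}\mu$ and $\omega\in\CR^{\nu}$, then $\mu/\nu$ has a finite positive limit along $\omega$, by \cite[\S6]{HWZ}. If also $\omega\in\Dens^{\nu}$, then $T_{\mu}(\omega\res n)\to0$ by Proposition~\ref{prop:bounds}(1).

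Conversely, let $\omega\notin\CR^{\nu}\cap\Dens^{\nu}$. We first find a rival $\mu'$ and $\eta>0$ such that, with $d'=\mu'/\nu$,
\begin{equation}\label{eqn:goodtimes}
d'(\omega\res n)\ge1\quad\text{and}\quad T_{\mu'}(\omega\res n)\ge\eta\qquad\text{for infinitely many }n.
\end{equation}
If $\omega\notin\Dens^{\nu}$, take $\mu'=\mu_P$ for a class $P$ witnessing this, and use (\ref{eqn:one}). If $\omega\notin\CR^{\nu}$, then the usual savings argument gives a rival $\beta$ with $\beta(\omega\res n)/\nu(\omega\res n)\to\infty$. Define $\mu'$ by (\ref{eqn:lottery}), with $\beta$ in place of $\nu$ but with the same tickets, using the following stakes. Compute a rational within $1$ of $\beta(\sigma)/\nu(\sigma)$. Stake $\frac12$ at the node $\sigma$ if this rational exceeds $2^{k+1}$, where $k$ is the number of proper prefixes of $\sigma$ with non-zero stake; otherwise stake $0$. Infinitely many nodes $\sigma$ on $\omega$ have stake $\frac12$. At each of them $d'(\sigma)\ge2^{-k}\beta(\sigma)/\nu(\sigma)\ge1$, and the ticket shows that $T_{\mu'}(\sigma)\ge\frac14$.

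Now let $K=[\omega\res1]$, let $L$ be its complement, and fix a rational $c$ with $0<c<\nu(L)$. Define a rival by
\[
\mu(A)=\nu(A)+c\,\mu'(A\cap K)-c\,\frac{\mu'(K)}{\nu(L)}\,\nu(A\cap L).
\]
On non-empty strings, $\mu/\nu$ equals $1+cd'$ inside $K$, and it equals a computable constant $\kappa\in(0,1)$ inside $L$. So $\sup_n\nu(y\res n)/\mu(y\res n)$ is $1$ on $K$ and $1/\kappa$ on $L$, and hence $\nu\ll_{bdc}\mu$. For $[\sigma]\subseteq K$, the measure $\mu(\cdot\mid\sigma)$ is a convex combination of $\nu(\cdot\mid\sigma)$ and $\mu'(\cdot\mid\sigma)$, and
\[
T_{\mu}(\sigma)=\frac{cd'(\sigma)}{1+cd'(\sigma)}\,T_{\mu'}(\sigma).
\]
By (\ref{eqn:goodtimes}), this does not tend to $0$ along $\omega$.

(4) Let $\nu\ll_{klc}\mu$. As in \cite[\S3]{HWZ}, let $A(\sigma)$ be the sum, over the proper prefixes of $\sigma$, of the Kullback-Leibler divergences between the one-step forecasts of $\nu$ and $\mu$, and let $f=\sup_kA_k$. Then $f$ is lower semicomputable, and $\EE f=\sup_n\EE\ln\frac{\nu(\cdot\res n)}{\mu(\cdot\res n)}$ is computable. By the chain rule, the divergence between $\nu(\cdot\mid\sigma)$ and $\mu(\cdot\mid\sigma)$ on the first $k\ge|\sigma|$ bits is $\EE[A_k\mid\sigma]-A(\sigma)$. So Pinsker's inequality gives $2T_{\mu}(\sigma)^2\le\EE[f\mid\sigma]-A(\sigma)$. Along $\omega\in\SR^{\nu}$, both terms on the right tend to $f(\omega)<\infty$.

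Conversely, let $\omega\notin\SR^{\nu}$, and take clopen sets $C_k$ as above. Compute a strictly increasing function $j(k)$ such that $C_k$ is determined by the first $n_{j(k)}$ bits. Stake $\frac12$ at the nodes of level $j(k)$ inside $C_k$, and stake $0$ elsewhere. For the resulting rival $\mu$, the computable non-decreasing sequence $\EE\ln\frac{\nu(\cdot\res n_j)}{\mu(\cdot\res n_j)}$ increases by at most $2^{-k}\ln2$ at step $j(k)$, by (\ref{eqn:step}), and it is constant at other steps. So $\nu\ll_{klc}\mu$. But $T_{\mu}\ge\frac14$ at infinitely many nodes on $\omega$.
\end{proof}

\begin{rmk}\label{rmk:summable}
Choose stakes depending only on the level, so that $\Pi_j=1-1/\lceil\log_2(j+4)\rceil$. Since $\Pi_j\to1$ effectively, (\ref{eqn:step}) shows that the resulting rival $\mu$ stands in all seven relations to $\nu$. By Proposition~\ref{prop:lottery}(3) and (\ref{eqn:tickets}), $T_{\mu}\ge1-\Pi_{j+1}-4^{-j}$ at every node of level $j$. Hence $\sum_nT_{\mu}(\omega\res n)^p=\infty$ for every $\omega$ and every $p\ge1$.
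\end{rmk}

\section{Polarization and proof of Theorem~\ref{thm:dichotomy}}\label{sec:polar}

The following proposition reverses Proposition~\ref{prop:bounds}(2). The rival loses infinitely many bets along $\omega$, and so it is refuted. But whenever $U_n$ looks unlikely, $\nu$ expects the betting to stop almost at once, and the two measures nearly agree.

\begin{prop}\label{prop:false}
Let $(U_n)$ be a presentation, and let $\omega\in\MLR^{\nu}\cap\bigcap_nU_n$. Then there is a rival $\mu$ such that $\omega\notin\MLR^{\mu}$ and
\[
\liminf_nT_{\mu}(\omega\res n)\le\liminf_n\nu(U_n\mid\omega\res n).
\]
\end{prop}
\begin{proof}
For each $n$, let $j(n)$ be the number $j$ with $n_j\le n<n_{j+1}$. Choose an infinite set $N$ along which $\nu(U_n\mid\omega\res n)$ tends to its lower limit. By thinning $N$, we may assume that the bit $\omega(n_{j(n)})$ is the same for all $n\in N$. Use the opposite bit as $\iota$ in the definition of the tickets. Then the hypothesis of Proposition~\ref{prop:lottery}(4) holds for $\omega\res n$ whenever $n\in N$.

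Let $\mu$ be the rival of Example~\ref{ex:repeat} with $s_k=1/(k+2)$. There are infinitely many bets on $\omega$, and by Proposition~\ref{prop:lottery}(5) the sequence $\omega$ extends only finitely many tickets. Since $\prod_k(1-s_k)=0$, the equality case of (\ref{eqn:step}) gives $\mu(\omega\res n_j)/\nu(\omega\res n_j)\to0$. So $\omega\notin\MLR^{\mu}$ by (\ref{eqn:survive}).

Let $n\in N$, and let $k$ be the number of bets on $\omega$ at levels below $j(n)$. By Example~\ref{ex:repeat}(b), one has $\Pi_{j(n)}\ge1-s_k$ on $[\omega\res n]\setminus U_n$. So Proposition~\ref{prop:lottery}(4) gives
\[
T_{\mu}(\omega\res n)\le s_k+\nu(U_n\mid\omega\res n).
\]
Finally, $s_k\to0$ as $n\to\infty$.
\end{proof}

\thmdichotomy*
\begin{proof}
Suppose (1). Then $\omega\in\DR^{\nu}$ by Proposition~\ref{prop:super}. If $\omega\in\MLR^{\mu}$, then $T_{\mu}(\omega\res n)\to0$ by Theorem~\ref{thm:consensus}. If $\omega\notin\MLR^{\mu}$, then $T_{\mu}(\omega\res n)\to1$ by (\ref{eqn:survive}) and Proposition~\ref{prop:bounds}(2). This proves (2), (3), and the final claim.

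Suppose that $\omega\in\MLR^{\nu}\setminus\HR^{\nu}$. Proposition~\ref{prop:false} gives a rival $\mu$ with $\omega\notin\MLR^{\mu}$ and $\liminf_nT_{\mu}(\omega\res n)<1$. By Theorem~\ref{thm:local}, the upper limit is $1$. So (2) and (3) both fail.

It remains to show that (2) fails when $\omega\notin\MLR^{\nu}$. Take the presentation from Proposition~\ref{prop:upper}(3), and let $\mu$ be the rival of Example~\ref{ex:repeat} with all $s_k=\frac12$. There are bets on $\omega$ at infinitely many levels $j$, and for these $T_{\mu}(\omega\res n_j)\ge\frac12-\epsilon_j$. After such a bet the index is $n_{j+1}$, so $\Pi_{j+1}=1$ on $[\omega\res n_{j+1}]\setminus U_{n_{j+1}}$. Hence $T_{\mu}(\omega\res n_{j+1})\le\frac14$ by Proposition~\ref{prop:lottery}(4), and the limit does not exist.
\end{proof}

\section{Hunt randomness and proof of Theorem~\ref{thm:location}}\label{sec:location}

\begin{prop}\label{prop:single}
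There is a $\emptyset'$-computable supermartingale $Z$ such that every sequence along which $Z$ is bounded is in $\HR^{\nu}$.
\end{prop}
\begin{proof}
Let $(U^e_n)_n$, for $e\ge0$, be an effective list of all presentations. The supermartingales $u_e(\sigma)=\nu(U^e_{|\sigma|}\mid\sigma)$ take values in $[0,1]$ and are uniformly $\emptyset'$-computable. We apply Doob's upcrossing strategy to each of them.

Given $e$ and rationals $0<a<b<1$, use $\emptyset'$ to compute a rational-valued $\tilde u$ within $(b-a)/4$ of $u_e$. Along each sequence, let $h\in\{0,1\}$ start at $0$, switch to $1$ when $\tilde u<a$, and switch back to $0$ when $\tilde u>b$. Put $Y(\emptyset)=1$ and, for each bit $i$,
\[
Y(\sigma i)=Y(\sigma)+h(\sigma)\big(u_e(\sigma i)-u_e(\sigma)\big).
\]
Each completed round gains at least $(b-a)/2$, and an unfinished round loses at most $1$. So $Y$ is a non-negative supermartingale. If $u_e$ diverges along $\omega$, then for suitable $a,b$ infinitely many rounds are completed, and $Y$ is unbounded along $\omega$.

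List these supermartingales as $Y_0,Y_1,\ldots$, and let $Z=M/\nu+\sum_l2^{-l}Y_l$. This is $\emptyset'$-computable, since $Y_l(\sigma)\le1/\nu(\sigma)$. If $Z$ is bounded along $\omega$, then $\omega\in\MLR^{\nu}$ and every $u_e$ converges along $\omega$. So $\omega\in\HR^{\nu}$ by Proposition~\ref{prop:upper}(1).
\end{proof}

As in the separation of Schnorr randomness from computable randomness (see \cite{NST}), the next construction makes a sequence predictable at very sparse positions. The additional point is that the positions can be recognized by a $\Pi^0_1$ condition, which lets a presentation exploit them without an oracle.

\begin{prop}\label{prop:schnorr}
There are a presentation $(U_n)$ and a sequence $\omega\in\bigcap_nU_n$, Schnorr $\lambda$-random relative to $\emptyset'$, such that $\liminf_n\lambda(U_n\mid\omega\res n)=0$.
\end{prop}
\begin{proof}
Let $E_1,E_2,\ldots$ be a standard list of the c.e.\ subsets of $\mathbb{N}$, and let $F=\{e:E_e\text{ is finite}\}$. For $e\in F$, let $t(e)$ be the first stage by which all of $E_e$ has been enumerated. Call $(e,t)$ \emph{true} if $e\in F$ and $t=t(e)$. This is a $\Pi^0_1$ condition. For each $\emptyset'$-computable function $h$, infinitely many $e\in F$ have $t(e)>h(e)$. For otherwise $\emptyset'$ could decide the $\Sigma^0_2$-complete set $F$, with finitely many exceptions, by asking whether anything enters $E_e$ after stage $h(e)$.

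Computably partition $\mathbb{N}$ into intervals $I_{e,t}$ of length $2e$ with $\min I_{e,t}\ge t$. Write $I_e=I_{e,t(e)}$ for $e\in F$. Call a word of length $2e$ \emph{forbidden} if it begins with $1^e$ and differs from $1^e0^e$. Let $U_n$ be the set of $y$ such that, for each of the finitely many pairs $(e,t)$ with $\min I_{e,t}+e\le n$, either $(e,t)$ is not true or the word of $y$ on $I_{e,t}$ is not forbidden. This is a finite conjunction of c.e.\ conditions, so $(U_n)$ is a presentation. If $\omega$ has the word $1^e0^e$ on $I_e$, then
\begin{equation}\label{eqn:dip}
\lambda(U_n\mid\omega\res n)\le2^{-e}\qquad\text{for }n=\min I_e+e.
\end{equation}

List all non-decreasing $\emptyset'$-computable functions, non-effectively, as $h_0,h_1,\ldots$. Choose $e_0,e_1,\ldots$ in $F$ such that
\[
e_{i+1}\ge2e_i\qquad\text{and}\qquad t(e_i)>\max_{l\le i}h_l(8e_i).
\]
Define a probability measure $\rho$ by making the following independent choices. On $I_{e_i}$, put the word $1^{e_i}0^{e_i}$. On $I_e$ for any other $e\in F$, choose uniformly among the words which are not forbidden. Choose all remaining bits uniformly. Then $\rho$-almost every $\omega$ lies in $\bigcap_nU_n$ and satisfies (\ref{eqn:dip}) for every $e_i$. It suffices to show that $\rho$-almost every $\omega$ is Schnorr $\lambda$-random relative to $\emptyset'$.

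Let $b(m)$ be the sum of $2e_i$ over those $i$ with $\min I_{e_i}<m$. The forbidden words of length $2e$ have probability below $2^{-e}$, and $\prod_{e\ge1}(1-2^{-e})>\frac14$. Hence $\rho(C)\le4\cdot2^{b(m)}\lambda(C)$ for each event $C$ determined by the first $m$ bits.

Let $C_k$ be a $\emptyset'$-computable sequence of clopen sets with $\lambda(C_k)\le2^{-k}$. For some $l$, each $C_k$ is determined by the first $h_l(k)$ bits. If $i\ge l$ and $\min I_{e_i}<h_l(k)$, then $h_l(8e_i)<t(e_i)<h_l(k)$, and so $8e_i<k$. Since the $e_i$ at least double, these $i$ contribute at most $k/2$ to $b(h_l(k))$. The indices $i<l$ contribute at most a constant. Thus $\rho(C_k)=O(2^{-k/2})$, and $\rho$-almost every $\omega$ lies in only finitely many $C_k$. There are only countably many such sequences of clopen sets, so we are done by the relativized form of the first fact about Schnorr randomness in \S\ref{sec:consensus}.
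\end{proof}

\thmlocation*
\begin{proof}
The supermartingale $Z$ of Proposition~\ref{prop:single} is dominated by a $\emptyset'$-computable martingale, namely the martingale part of its Doob decomposition. This gives (1). Each string $\sigma$ has a one-bit extension at which $Z$ is at most $Z(\sigma)$. So $\emptyset'$ computes a sequence $\omega$ with $Z(\omega\res(n+1))\le Z(\omega\res n)+2^{-n}$ for all $n$, which gives (2). For (3), combine Proposition~\ref{prop:schnorr}, Proposition~\ref{prop:false}, and Theorem~\ref{thm:local}.

A $\Delta^0_2$ sequence is neither weakly 2-random nor computably random relative to $\emptyset'$. The sequence in (3) is not Hunt random. But it is weakly 2-random, because $\emptyset'$ computes the measures of c.e.\ open sets, so that every null $\Pi^0_2$ class is covered by a Schnorr test relative to $\emptyset'$. Finally, $\WR^{\lambda}\subseteq\DR^{\lambda}$ by Theorem~\ref{thm:table}, and $\HR^{\lambda}\subseteq\DR^{\lambda}$ by Proposition~\ref{prop:super}.
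\end{proof}

\section{Universal priors and proofs of Theorems~\ref{thm:optimal} and \ref{thm:solomonoff}}\label{sec:universal}

The measure in the next proof is a mixture of computable measures with rapidly decreasing weights, as in \cite{HM}.

\thmoptimal*
\begin{proof}
List the computable measures with full support as $\beta_0,\beta_1,\ldots$, and choose constants with $\beta_i\le c_iM$. Choose $v_i>0$ with $\sum_iv_i=1$ and $\sum_iv_ic_i<\infty$, and let $\xi=\sum_iv_i\beta_i$. Suppose that $\nu=\beta_l$. The measure $\xi(\cdot\mid\sigma)$ is the mixture of the $\beta_i(\cdot\mid\sigma)$ with weights $v_i\beta_i(\sigma)/\xi(\sigma)$, and $\xi\ge v_l\nu$. So by convexity,
\[
T_{\xi}(\sigma)\le\frac1{v_l}\sum_iv_i\,\frac{\beta_i(\sigma)}{\nu(\sigma)}\,T_{\beta_i}(\sigma).
\]
Along $\omega\in\DR^{\nu}$, the $i$-th term is at most $v_ic_i\sup_nM(\omega\res n)/\nu(\omega\res n)$. It tends to $0$, by Theorem~\ref{thm:consensus} if $\omega\in\MLR^{\beta_i}$, and by (\ref{eqn:survive}) otherwise. Dominated convergence gives the first claim.

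If $\omega\in\MLR^{\nu}\setminus\DR^{\nu}$, then $\omega$ is Martin-L\"of random for both $\nu$ and $\mu^*$, and these do not merge strongly along $\omega$. The second claim follows by the triangle inequality.
\end{proof}

For a supermartingale $d$, define its \emph{loss} at $\sigma$ by
\[
\Delta d(\sigma)=d(\sigma)-\lim_k\EE[d_k\mid\sigma]\ge0.
\]
Let $D=M/\nu$. If $d$ is a c.e.\ supermartingale, then a positive multiple of $d\nu$ is a component of the mixture $M$. So $D-wd$ is a supermartingale for some $w>0$, and
\begin{equation}\label{eqn:loss}
w\,\Delta d(\sigma)\le\Delta D(\sigma)\le D(\sigma)\,T_M(\sigma).
\end{equation}
The second inequality comes from taking $A=\{0,1\}^k$ in the definition of $T_M$. That a mixture inherits the losses of its components was used in \cite{WSH,LH}. Note also that (\ref{eqn:tv}) holds for $T_M$, with $D$ in place of $d$. Indeed, the conditional probabilities of $M$ have sum at most $1$, so the maximum defining $T_M$ is attained on the set where those of $\nu$ are larger.

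\thmsolomonoff*
\begin{proof}
Suppose (2); we show (1). Let $\ell=\limsup_nD(\omega\res n)$, which is finite and positive, and let $b\in(0,\ell)$ be rational. The $\Pi^0_2$ class $G=\{y:D(y\res m)>b\text{ for infinitely many }m\}$ contains $\omega$. For $0<c\le b$ and $k\ge|\sigma|$, apply Ville's inequality to the supermartingale $\min(D,c)$ at each extension of $\sigma$ of length $k$. This gives $\EE[\min(D_k,c)\mid\sigma]\ge c\,\nu(G\mid\sigma)$. Taking $c=\min(b,D(\sigma))$ in (\ref{eqn:tv}), we obtain
\[
1-T_M(\sigma)\ge\min(1,b/D(\sigma))\,\nu(G\mid\sigma).
\]
So $\limsup_nT_M(\omega\res n)\le1-b/\ell$. Now let $b\to\ell$.

Suppose (1); we show (2). By (\ref{eqn:loss}), $\Delta d(\omega\res n)\to0$ for every c.e.\ supermartingale $d$. Let $\omega\in G=\bigcap_nU_n$, where $(U_n)$ is a presentation, and let $u(\sigma)=\nu(U_{|\sigma|}\mid\sigma)$. Then $\Delta u(\sigma)=u(\sigma)-\nu(G\mid\sigma)$. So it suffices to show that $u(\omega\res n)\to1$.

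Suppose not, and choose rationals with $\liminf_nu(\omega\res n)<a<b<1$. Let $Q$ be the least set of strings such that
\begin{itemize}[leftmargin=*]
\item if $u(\sigma)>b$, then $\sigma\in Q$;
\item if $\sigma\in Q$ and $u(\sigma)>a$, then $\sigma0,\sigma1\in Q$.
\end{itemize}
This set is c.e. Let $r=\max(\mathbf{1}_Q,\min(1,u/b))$, which is uniformly left-c.e., equals $1$ on $Q$, and equals $u/b$ off $Q$. If $\sigma\notin Q$ or $u(\sigma)\le a$, then a one-bit extension of $\sigma$ can be in $Q$ only by the first rule. In that case $r\le u/b$ at both extensions, and so $\EE[r_{|\sigma|+1}\mid\sigma]\le u(\sigma)/b$. It follows that $r$ is a c.e.\ supermartingale, and that $\Delta r(\sigma)\ge1-a/b$ whenever $\sigma\in Q$ and $u(\sigma)\le a$. By Proposition~\ref{prop:upper}(1), infinitely many prefixes of $\omega$ have $u>b$. After each of these, the next prefix with $u\le a$ is in $Q$. So $\Delta r(\omega\res n)\not\to0$, a contradiction.

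Next, (2) implies (3), since $S_{\mu}$ is a $\Pi^0_2$ class which contains $\omega$ by (\ref{eqn:survive}). Suppose (3), and let $\omega\in G=\bigcap_nU_n$. Let $\mu$ be the rival of Example~\ref{ex:repeat} with all $s_k=\frac12$. A sequence which extends only finitely many tickets is in $S_{\mu}$ if and only if it is in $G$. By Proposition~\ref{prop:lottery}(5), this applies to every member of $\MLR^{\nu}$. Hence $\omega\notin\MLR^{\mu}$, and $\nu(G\mid\omega\res n)=\nu(S_{\mu}\mid\omega\res n)\to1$.

Finally, let $G$ be a non-empty class which is $\Pi^0_1$ relative to $\emptyset'$ and whose members are all Martin-L\"of $\lambda$-random relative to $\emptyset'$. Then $G$ is a $\Pi^0_2$ class. Its leftmost member $\omega$ has $\lambda(G\mid\omega\res n)\le\frac12$ for each of the infinitely many $n$ with $\omega(n)=1$. So (2) fails.
\end{proof}

\section{Coin tossing and proof of Theorem~\ref{thm:coin}}\label{sec:coin}

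In this section $\nu$ is Laplace's measure, and $\lambda$ also denotes Lebesgue measure on $[0,1]$. If $\sigma$ has length $n$ and contains $k$ ones, then the posterior $\pi_{\sigma}$ of the uniform prior is the Beta distribution with parameters $k+1$ and $n-k+1$. The future determines the bias almost surely, so $T_{\mu_g}(\sigma)$ is the total variational distance between the two posteriors:
\begin{equation}\label{eqn:posterior}
T_{\mu_g}(\sigma)=\frac1{2\bar g}\int|g-\bar g|\,d\pi_{\sigma},\qquad\text{where }\bar g=\int g\,d\pi_{\sigma}.
\end{equation}
We use the classical normal approximation to the Beta density. As $n\to\infty$ and $k/n\to p\in(0,1)$, the density of $\sqrt n(q-k/n)$ under $\pi_{\sigma}$ converges, uniformly and in $L_1$, to the centered normal density of variance $p(1-p)$. We also use the theorem of Khan and Miller (\cite{Khan}; see \cite[Theorem 2.4]{MNZ}) that if $p\in\DR^{\lambda}$, then every effectively closed subset of $[0,1]$ containing $p$ has two-sided Lebesgue density one at $p$.

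\thmcoin*
\begin{proof}
Let $p\in\DR^{\lambda}$, let $g$ be regular with $c\le g\le C$, and let $\epsilon>0$. The averages of $g$ over dyadic intervals form a computable $\lambda$-martingale, which converges along $p$ to some $\ell\in[c,C]$. Choose rationals $a<\ell<b$ with $b-a<\epsilon$, and choose $N$ such that the martingale stays in $[a,b]$ along $p$ from stage $N$ on. Let $P$ be the effectively closed set of reals having a binary expansion with this property. Then $p\in P$, and $|g-\ell|<\epsilon$ almost everywhere on $P$ by Lebesgue's differentiation theorem. By (\ref{eqn:posterior}),
\[
T_{\mu_g}(\sigma)\le\frac1c\int|g-\ell|\,d\pi_{\sigma}\le\frac{\epsilon+C(1-\pi_{\sigma}(P))}{c}.
\]
Given $\delta>0$, Chebyshev's inequality and the normal approximation give a constant $K$ such that, for large $n$, the following holds with $B_p$-probability at least $1-\delta$: the posterior $\pi_{\omega\res n}$ has density at most $K\sqrt n$, and it gives mass at least $1-\delta$ to $[p-K/\sqrt n,\,p+K/\sqrt n]$. Since $P$ has Lebesgue density one at $p$, it follows that $\pi_{\omega\res n}(P)\to1$ in probability. As $\epsilon$ was arbitrary, $T_{\mu_g}(\omega\res n)\to0$ in probability.

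Now let $p\notin\DR^{\lambda}$. There are a $\Pi^0_1$ class $P$ containing $p$ and $\eta\in(0,\frac14)$ such that $\lambda(P\mid p\res m)<1-\eta$ for infinitely many $m$. By Proposition~\ref{prop:upper}(2), these conditional probabilities cross $1-\eta$ from above infinitely often. Just after such a crossing they are at least $1-2\eta$. So there are arbitrarily short dyadic intervals $J$ containing $p$ in which both $P$ and its complement have relative measure at least $\eta$.

Enumerate the complement of $P$ as a disjoint union of dyadic intervals, at most one at each stage. Split the interval enumerated at stage $s$ into $2^{s+1}$ equal parts, and let $g$ alternate between $\frac12$ and $\frac32$ on them. Let $g=1$ on $P$. Stage $s$ changes the distribution function by at most $2^{-s}$, so $g$ is a regular prior.

For $J$ as above, let $n=\lambda(J)^{-2}$. With $B_p$-probability at least $\frac34$, one has $|k/n-p|\le1/\sqrt n$. In that case, if $J$ is short enough, $\pi_{\omega\res n}$ has density at least $\gamma\sqrt n$ on $J$, where $\gamma>0$ depends only on $p$. So it gives mass at least $\gamma\eta$ to each of $P$ and its complement. Whatever the value of $\bar g\in[\frac12,\frac32]$, one has $|g-\bar g|\ge\frac14$ throughout one of these two sets. By (\ref{eqn:posterior}), $T_{\mu_g}(\omega\res n)\ge\gamma\eta/12$.

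Thus convergence in probability fails, and the event $\limsup_nT_{\mu_g}(\omega\res n)>0$ has $B_p$-probability at least $\frac34$. This event is invariant under finite permutations of the bits, so it has probability one by the Hewitt-Savage law.
\end{proof}

\end{document}
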